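\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defini}[thm]{Definition}

\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\title{Ordinal definable reals in models $L[x]$ containing $M_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of Schlutzenberg and Watson, we construct a real $x$ such that $M_1\subseteq L[x]$ and $\omega_1^{M_1}$ is countable in $L[x]$, while $\HOD^{L[x]}$ contains a real that is not in $M_1$. In fact, we obtain $L[x]\models V=\HOD$. We show that such an $x$ exists above every real that is generic over $M_1$ for a forcing smaller than the Woodin cardinal $\delta$ of $M_1$. This bound is optimal: if $g$ is $\Col(\omega,\lambda)$-generic over $M_1$, then $M_1[g]$ is contained in a model $L[x]$ of $V=\HOD$ iff $\lambda<\delta$.
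\end{abstract}

\maketitle

\section{Introduction}

The model $M_1$ is the minimal iterable proper class extender model with a Woodin cardinal. We recall only what we need about it, and refer to \cite{MS}, \cite{St1} and \cite{St2} for details. It is $1$-small, it has exactly one Woodin cardinal $\delta$, and it is the constructible closure of its initial segment $M_1|\delta$. Throughout, we assume that $M_1^{\#}$ exists and is iterable. Then the first indiscernible of $M_1$ lies above $\delta$ and is countable in $V$, so every forcing in $M_1$ below it has generic filters in $V$.

The reals of $M_1$ can also be described without extenders. By work of Kechris, Martin and Solovay \cite{KMS} and of Woodin (see \cite{St1}), we have
\[
\R\cap\HOD^{L[x]}=\R\cap M_1
\]
for all reals $x$ of sufficiently high Turing degree. So once $x$ is complicated enough, the ordinal definable reals of $L[x]$ no longer depend on $x$. Schlutzenberg and Watson \cite{SW} investigate how complicated $x$ has to be, here and in the analogous situation for models with more Woodin cardinals. A natural guess is that it suffices for $L[x]$ to contain $M_1$ and to see that $M_1$ has only countably many reals. They leave this open (\cite[Section 4, Question 3]{SW}):

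\begin{quote}
Is there a real $x$ such that $M_1\subseteq L[x]$ and $\omega_1^{M_1}<\omega_1^{L[x]}$ and $\R\cap\HOD^{L[x]}\not\subseteq M_1$?
\end{quote}

We show that there is such a real, and that the guess fails as badly as possible, even when much more of $M_1$ is made countable.

\begin{defini}
A real $x$ is \emph{self-defining} iff $x$ is ordinal definable in $L[x]$. Equivalently, $L[x]\models V=\HOD$.
\end{defini}

Our main result, Theorem \ref{main}, says that every extension of $M_1$ by a forcing of size less than $\delta$ is contained in $L[x]$ for some self-defining $x$. Theorem \ref{optimal} shows that $\delta$ is the exact bound.

The forcing methods we use are known. Reshaping and almost disjoint coding are due to Jensen and Solovay \cite{JeSo}, and destroying stationary sets goes back to \cite{BHK}. Iterations in which each step codes the generic object of the previous one appear, for instance, in \cite{AS} and \cite{FF}. Coding by stationary sets over $M_1$ was used by Friedman and Hoffelner \cite{FH}. The difficulty here is that the code has to be read in $L[x]$ using only ordinal parameters. In $L[x]$ the real $x$ has no sharp and $\delta$ is collapsed, and we have no definition of $M_1$ at hand. We therefore do not try to define $M_1$. Instead, we show that all iterable premice of a certain shape determine the same sequence of subsets of $\omega_1$ modulo the club filter. These premice are a special case of the stable collapsing weasels of Jensen and Steel \cite{JeSt}, and Lemma \ref{comparison} is a version of their comparison argument.

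Premice are indexed as in \cite{MS} and \cite{St2}. For a premouse $Q$, we write $Q|\beta$ for its $\beta$-th level and $o(Q)$ for its ordinal height. Iteration trees are normal and $0$-maximal. Their models and embeddings are $\M^{\T}_{\beta}$ and $i^{\T}_{\beta\gamma}$. If $\T$ has limit length, then $\delta(\T)$ is the supremum of the lengths of its extenders and $\M(\T)$ is its common part model. The \emph{finite part} of an infinite ordinal $\beta$ is the $k\in\omega$ such that $\beta=\gamma+k$ for a limit ordinal $\gamma$. We fix a recursive bijection $p:\omega\times\omega\rightarrow\omega$.

\section{Weasels}

This section takes place in an arbitrary model of $ZFC$. It will be applied inside $L[x]$.

\begin{defini}
A \emph{weasel} is a passive premouse $Q$ such that
\begin{enumerate}
\item $o(Q)=\omega_1$,
\item $Q$ has a largest cardinal $\mu^Q$, and $\mu^Q$ is a successor cardinal of $Q$,
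\item $Q$ is $(0,\omega_1+1)$-iterable.
\end{enumerate}
\end{defini}

As $\omega_1$ is regular, a weasel satisfies $ZFC^-$. By (2), every extender that is applied to a weasel without dropping has critical point below $\mu^Q$, since this critical point is a limit cardinal of $Q$.

\begin{lemma}\label{heights}
Let $\T$ be an iteration tree on a weasel $Q$, and let $\beta$ be a countable node of $\T$. If $[0,\beta]_{\T}$ drops, then $\M^{\T}_{\beta}$ is countable. Otherwise, $o(\M^{\T}_{\beta})=\omega_1$ and $i^{\T}_{0\beta}$ is elementary.
\end{lemma}
\begin{proof}
We use induction on $\beta$. By the induction hypothesis, all extenders used before $\beta$ are countable, and so are all proper initial segments of earlier models. This gives the claim for branches that drop.

Suppose that an extender $E$ with critical point $\kappa$ is applied to a model $M$ on a branch without drops. The ultrapower map $i_E$ is cofinal, and it is elementary because $M\models ZFC^-$. As $\kappa<\mu^M$ and $\mu^M$ is regular in $M$, acceptability implies that all functions from $[\kappa]^k$ to $\mu^M$ in $M$ belong to $M|\mu^M$. Every $\xi<\omega_1$ has size at most $\mu^M$ in $M$. Hence the functions from $[\kappa]^k$ to $\xi$ in $M$ form an element of $M$, and there are only countably many of them. So $i_E(\xi)$ is countable, and the ultrapower has height $\omega_1$.

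At a countable limit stage, every ordinal of the direct limit is a countable direct limit of countable ordinals.
\end{proof}

Although weasels are uncountable, they are compared in countably many steps:

\begin{lemma}\label{comparison}
Any two weasels $Q,Q'$ have a common iterate, reached on both sides by a tree of countable length whose main branch does not drop.
\end{lemma}
\begin{proof}
Let $\T$ and $\U$ be the padded trees obtained by iterating away least disagreements. Assume for a contradiction that they reach length $\omega_1+1$, with main branches $b$ and $c$. The indices of the disagreements are cofinal in $\omega_1$, and they are cardinals of the common part model. By Lemma \ref{heights}, each model at a countable stage is either countable or has height $\omega_1$ and a largest cardinal. So the common part model is not an initial segment of any of them. Hence both trees, and therefore both $b$ and $c$, use cofinally many extenders.

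For $\beta\in b$ beyond all drops on $b$, let $P_\beta:=\M^{\T}_\beta$ if $b$ drops. If $b$ does not drop, let $P_\beta$ be the initial segment of $\M^{\T}_\beta$ up to its largest cardinal. In both cases, $P_\beta$ is countable for $\beta<\omega_1$, and at limit points of $b$ it is the direct limit of the earlier $P_\gamma$. Moreover, $P_\beta$ contains all subsets in $\M^{\T}_\beta$ of the next critical point on $b$. Define $P'_\beta$ for $\beta\in c$ in the same way.

The usual termination argument now applies, with these structures in place of the models. Let $X\prec H_\theta$ be countable and contain all of these objects, where $\theta$ is large. Let $\alpha:=X\cap\omega_1$, and let $\pi$ be the inverse of the transitive collapse of $X$. Then $\alpha\in b\cap c$, and $\pi$ agrees with $i^{\T}_{\alpha\omega_1}$ on $P_\alpha$ and with $i^{\U}_{\alpha\omega_1}$ on $P'_\alpha$. So both embeddings have critical point $\alpha$, and they agree on the subsets of $\alpha$. Thus the first extenders used on $b$ and on $c$ after $\alpha$ are compatible. This contradicts the initial segment condition, exactly as in the proof of \cite[Theorem 3.11]{St2}.

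So the comparison ends at a countable stage. On one side the main branch does not drop, and the last model is an initial segment of the last model on the other side. By Lemma \ref{heights}, the former has height $\omega_1$. By the same lemma, the two are equal and the other main branch does not drop either.
\end{proof}

\subsection{An invariant}

We sort ordinals by the position of the level over which they are first collapsed.

\begin{defini}\label{sets}
Let $Q\models ZFC^-$ be a passive premouse with a largest cardinal $\mu$. For $\mu<\alpha<o(Q)$, let $\beta^Q(\alpha)$ be the least $\beta$ such that $Q|(\beta+1)$ contains a surjection from $\mu$ onto $\alpha$. For $n\in\omega$, let $S^Q_n$ be the set of these $\alpha$ such that $Q\models\cf(\alpha)=\omega$ and the finite part of $\beta^Q(\alpha)$ is an odd multiple of $2^n$.
\end{defini}

The sets $S_n^Q$ are pairwise disjoint. Each is definable over $Q$ without parameters, by a formula that does not depend on $Q$.

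\begin{lemma}\label{continuity}
Let $i:Q\rightarrow R$ be the embedding along a countable branch without drops in an iteration tree on a weasel $Q$. Let $\alpha<\omega_1$ be a limit ordinal and $\alpha^*:=\sup i[\alpha]$. If $\alpha^*\neq i(\alpha)$, then $Q\models\cf(\alpha)>\omega$ and $R\models\cf(\alpha^*)>\omega$.
\end{lemma}
\begin{proof}
If $f\in Q$ maps $\omega$ cofinally to $\alpha$, then $i(f)=i\circ f$ is cofinal in $i(\alpha)$, so $\alpha^*=i(\alpha)$. This proves the first claim.

For the second, let $\alpha_\beta:=\sup i_{0\beta}[\alpha]$ for $\beta$ on the branch. We show by induction that
\[
\alpha_\beta=i_{0\beta}(\alpha)\quad\text{or}\quad\M_\beta\models\cf(\alpha_\beta)>\omega.\tag{$*$}
\]
By elementarity, $(*)$ passes from $\beta$ to $\gamma$ whenever $\alpha_\gamma=i_{\beta\gamma}(\alpha_\beta)$.

Let $\gamma$ be the successor of $\beta$ on the branch, and let $\kappa:=\crit(i_{\beta\gamma})$. We have $\alpha_\gamma=\sup i_{\beta\gamma}[\alpha_\beta]$. If the cofinality of $\alpha_\beta$ in $\M_\beta$ is not $\kappa$, then $i_{\beta\gamma}$ is continuous at $\alpha_\beta$, and we are done. Otherwise, let $f\in\M_\beta$ be increasing and cofinal from $\kappa$ to $\alpha_\beta$. Then $i_{\beta\gamma}(f){\restriction}\kappa\in\M_\gamma$ is increasing and cofinal in $\alpha_\gamma$. Since $\kappa$ is regular and uncountable in $\M_\gamma$, we get $(*)$ for $\gamma$.

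Let $\gamma$ be a limit point of the branch. The ordinals $i_{\beta\gamma}(\alpha_\beta)$ do not increase as $\beta$ increases, so they have a constant value $\eta\geq\alpha_\gamma$ for all large $\beta$. Every ordinal below $\eta$ has the form $i_{\beta\gamma}(\xi)$ for such a $\beta$ and some $\xi<\alpha_\beta$, and is therefore below $\alpha_\gamma$. Hence $\alpha_\gamma=i_{\beta\gamma}(\alpha_\beta)$ for large $\beta$, and $(*)$ holds for $\gamma$.
\end{proof}

\begin{thm}\label{invariance}
If $Q$ and $Q'$ are weasels, then there is a club $C\subseteq\omega_1$ such that $S^Q_n\cap C=S^{Q'}_n\cap C$ for all $n\in\omega$.
\end{thm}
\begin{proof}
Let $i:Q\rightarrow R$ and $i':Q'\rightarrow R$ be given by Lemma \ref{comparison}. Let $C$ be the club of limit ordinals $\alpha>\mu^R$ that are closed under $i$ and $i'$. For $\alpha\in C$, we have $\sup i[\alpha]=\alpha$. If $i(\alpha)=\alpha$, then $\alpha\in S^Q_n$ iff $\alpha\in S^R_n$, by elementarity. If $i(\alpha)\neq\alpha$, then $\alpha$ belongs to neither set, by Lemma \ref{continuity}. So $S^Q_n\cap C=S^R_n\cap C$, and the same holds for $Q'$.
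\end{proof}

\begin{corollary}\label{definable}
If there is a weasel $Q$, then the real $\{n\in\omega\mid S^Q_n\text{ is nonstationary}\}$ is definable without parameters.
\end{corollary}
\begin{proof}
By Theorem \ref{invariance}, it is the same for all weasels $Q$.
\end{proof}

\section{Initial segments of $M_1$}

Two theorems of inner model theory will be needed.

\begin{thm}\label{condensation}
Let $M$ be an $\omega$-sound, $(\omega,\omega_1,\omega_1+1)$-iterable premouse, and let $\pi:H\rightarrow M$ be elementary with $\crit(\pi)=\rho_\omega^H$. Then either $H$ is a proper initial segment of $M$, or there is an extender $E$ on the sequence of $M$ with index $\rho^H_\omega$ such that $H$ is a proper initial segment of $\Ult_0(M,E)$.
\end{thm}
\begin{proof}
See \cite[Theorem 5.1]{St2}.
\end{proof}

For a cofinal well-founded branch $b$ of $\T$, the $Q$-structure $Q(b,\T)$ is defined as in \cite[Section 6]{St2}. It is the first level of $\M^{\T}_b$ over which $\delta(\T)$ is seen not to be Woodin, if there is one. It always exists when $b$ drops.

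\begin{thm}\label{uniqueness}
If $b$ and $c$ are distinct cofinal well-founded branches of $\T$ such that $Q(b,\T)$ and $Q(c,\T)$ exist, then neither $Q$-structure is an initial segment of the other.
\end{thm}
\begin{proof}
See \cite[Theorem 6.12]{St2}.
\end{proof}

For the rest of this section, let $\mu<\delta$ be a successor cardinal of $M_1$, let $\nu:=(\mu^+)^{M_1}$, and let $Q:=M_1|\nu$.

\begin{lemma}\label{stationary}
In $M_1$, each $S^Q_n$ is stationary in $\nu$.
\end{lemma}
\begin{proof}
Cardinals and cofinalities in this proof are those of $M_1$. Let $C\in M_1$ be club in $\nu$. Choose $\xi_0$ with $\nu<\xi_0<\nu^+$ such that $C\in M_1|\xi_0$ and $M_1|\xi_0$ projects to $\nu$. Choose $m\geq 1$ such that the finite part of $\xi_0+m+1$ is an odd multiple of $2^n$. Let $\xi:=\xi_0+m$ and $M:=M_1|\xi$. Then $\rho^M_1=\rho^M_\omega=\nu$.

Let $X\prec M$ consist of the elements definable over $M$ from parameters in $\mu\cup\{\mu,\nu,C\}$. Let $\pi:H\rightarrow M$ be the inverse of its transitive collapse. Then $\alpha:=X\cap\nu$ is an ordinal with $\mu<\alpha<\nu$, and we have $\crit(\pi)=\alpha$, $\pi(\alpha)=\nu$ and $\alpha\in C$. By elementarity, $\rho^H_\omega=\alpha$. We show that $\alpha\in S^Q_n$.

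For $k\in\omega$, let $\alpha_k$ be the supremum of the ordinals below $\nu$ that are $\Sigma_k$-definable over $M$ from parameters in $\mu\cup\{\mu,\nu,C\}$. As $\nu$ is regular, $\alpha_k<\nu$. As $\alpha_k$ is definable over $M$ from $\mu,\nu,C$, we even have $\alpha_k<\alpha$. Clearly $\alpha=\sup_k\alpha_k$. So $\cf(\alpha)=\omega$, and by acceptability this holds in $Q$.

Next, no extender $E$ on the sequence of $M_1$ has index $\alpha$. Otherwise, $\kappa:=\crit(E)$ is a limit cardinal of $M_1|\alpha$. The largest cardinal of $M_1|\alpha$ is the successor cardinal $\mu$, so $\kappa<\mu$, and $M_1|\alpha$ computes $\kappa^+$ correctly. The amenable coding of $E$ (see \cite[Section 2]{St2}) provides a nondecreasing cofinal map from $\kappa^+$ into $\alpha$. Thus $\cf(\alpha)=\kappa^+$, a contradiction.

By Theorem \ref{condensation}, it follows that $H=M_1|\bar\xi$ for some $\bar\xi<\nu$. The finite part of the index of a level is expressed by a first-order sentence, so $\bar\xi$ and $\xi$ have the same finite part.

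No surjection from $\mu$ onto $\alpha$ is definable over $H$, since applying $\pi$ to its parameters would give a surjection from $\mu$ onto $\nu$ definable over $M$. So there is none in $M_1|(\bar\xi+1)$. On the other hand, every element of $H$ is definable over $H$ from ordinals below $\mu$ and three fixed parameters. The satisfaction relation of $H$ is definable over $M_1|(\bar\xi+1)$. Hence $M_1|(\bar\xi+2)$ contains a surjection from $\mu$ onto $\alpha$. Therefore $\beta^Q(\alpha)=\bar\xi+1$, and $\alpha\in S^Q_n$ by the choice of $m$.
\end{proof}

The next lemma is an instance of the standard absoluteness of iterations guided by $Q$-structures. We include the argument because no closure under sharps is assumed.

\begin{lemma}\label{iterable}
Let $N$ be an inner model of $ZFC$ with $Q\in N$ and $\omega_1^N=\nu$. Then $Q$ is a weasel in $N$.
\end{lemma}
\begin{proof}
Only iterability has to be checked. Let $\Sigma$ be an iteration strategy for $Q$ in $V$. Let $\T\in N$ be a tree on $Q$ of limit length at most $\nu$ that is according to $\Sigma$, and let $b:=\Sigma(\T)$.

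The structure $Q(b,\T)$ exists. Indeed, suppose that $b$ does not drop. Since $\nu<\delta$, there is no Woodin cardinal in $Q$, and so there is none in $\M^{\T}_b$. As $\M_b^{\T}$ has a largest cardinal and $\delta(\T)$ is a limit of its cardinals, $\delta(\T)$ is an element of $\M_b^{\T}$, which is then not Woodin there.

By $1$-smallness, $Q(b,\T)$ has no extenders indexed above $\delta(\T)$. So $Q(b,\T)=J_\gamma(\M(\T))$ for some $\gamma$. By Theorem \ref{uniqueness}, $b$ is the only cofinal well-founded branch whose $Q$-structure is a level of $L(\M(\T))$. This remains true in generic extensions of $V$.

Let $\eta$ be larger than $\nu$, $\gamma$ and $o(\M^{\T}_b)$, and let $h$ be $\Col(\omega,\eta)$-generic over $V$. Consider the statement that there is a cofinal branch $c$ of $\T$ such that $\M^{\T}_c$ is well-founded of height below $\eta$ and $Q(c,\T)=J_\gamma(\M(\T))$. This statement is $\Sigma^1_1$ in a real of $N[h]$, and it is true in $V[h]$. So it has a witness in $N[h]$, which must be $b$. Applying this to two mutually generic filters, we get $b\in N$.

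Thus, in $N$, choosing the unique cofinal well-founded branch whose $Q$-structure is a level of $L(\M(\T))$ is a $(0,\omega_1+1)$-iteration strategy for $Q$.
\end{proof}

\section{A real that codes itself}

We now show how to force a real $x$ whose digits say which of a given sequence of sets remain stationary in $L[x]$. No mice are involved in this section.

\begin{thm}\label{ad}
\begin{enumerate}
\item Let $B\subseteq\omega_1$ be such that every $\xi<\omega_1$ is countable in $L[B\cap\xi]$. Then some ccc forcing adds a real $r$ with $B\in L[r]$.
\item Let $r$ be a real with $\omega_1^{L[r]}=\omega_1$, and let $C\subseteq\omega_1$. Then some ccc forcing adds a real $y$ with $C\in L[r,y]$.
\end{enumerate}
\end{thm}
\begin{proof}
This is almost disjoint coding; see \cite{JeSo}.
\end{proof}

For stationary $S\subseteq\omega_1$, a forcing is \emph{$S$-proper} iff it satisfies the definition of properness restricted to countable models $X$ with $X\cap\omega_1\in S$. Such a forcing preserves $\omega_1$ and the stationarity of $S$. Every ccc forcing is $S$-proper.

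\begin{thm}\label{iteration}
Countable support iterations of $S$-proper forcings are $S$-proper.
\end{thm}
\begin{proof}
See \cite[Chapter III]{Sh}.
\end{proof}

That reshaping preserves stationary sets is known from work of Schindler \cite{Sch}. We prove the form that we use.

\begin{lemma}\label{reshape}
Suppose that $V=L[A]$ with $A\subseteq\omega_1$. Then there is a forcing that preserves $\omega_1$ and all stationary subsets of $\omega_1$ and adds a real $r$ with $A\in L[r]$.
\end{lemma}
\begin{proof}
Let $\PP$ consist of the functions $q:\alpha\rightarrow 2$, where $\alpha<\omega_1$, such that every $\xi\leq\alpha$ is countable in $L[A\cap\xi,q{\restriction}\xi]$. It is ordered by end extension. Given $q$ and $\xi<\omega_1$, we can extend $q$ to a condition of length greater than $\xi$: use the next $\omega$ digits to code a well-ordering of type $\xi$, and continue with zeros.

Let $S$ be stationary, let $q_0\in\PP$, and let $\dot f$ name a function from $\omega_1^V$ to $\omega_1^V$. We find an infinite $\alpha\in S$ and an extension of $q_0$ forcing that $\alpha$ is closed under $\dot f$. This shows that $\PP$ preserves both $\omega_1$ and the stationarity of $S$.

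Choose $F:\PP\times\omega_1\rightarrow\PP$ such that $F(q,\xi)$ is an extension of $q$ with these properties:
\begin{itemize}
\item its first $\omega$ new digits code a well-ordering of type $\xi$;
\item its length exceeds $\xi$;
\item it decides $\dot f(\xi)$ to be an ordinal below its length.
\end{itemize}
We have $F\in H_{\omega_2}=L_{\omega_2}[A]$. Take a countable $X\prec L_{\omega_2}[A]$ with $A,F,q_0\in X$ and $\alpha:=X\cap\omega_1\in S$. By condensation, $X$ collapses to a level of $L[A\cap\alpha]$. The collapse fixes the conditions in $X$. So $q_0$ and $\bar F:=F{\restriction}((\PP\cap X)\times\alpha)$ belong to $L[A\cap\alpha]$.

Let $(\xi_n\mid n\in\omega)$ enumerate $\alpha$. Put $q_{n+1}:=\bar F(q_n,\xi_n)$ and $q:=\bigcup_n q_n$. Then $\dom(q)=\alpha$. In $L[A\cap\alpha,q]$, we can recover the construction: given $q_n$, we read off $\xi_n$ from the next $\omega$ digits of $q$, and apply $\bar F$ to get $q_{n+1}$. Hence $\alpha$ is countable in $L[A\cap\alpha,q]$. So $q$ is a condition, and it forces that $\alpha$ is closed under $\dot f$.

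Finally, let $B\subseteq\omega_1$ interleave $A$ with the generic function for $\PP$. Then Theorem \ref{ad}(1) applies to $B$, and ccc forcing preserves stationary sets.
\end{proof}

\begin{thm}\label{coding}
Let $W\models ZFC$ be of the form $L[Z]$ for a set $Z$ of ordinals. In $W$, let $(S_n\mid n\in\omega)$ be pairwise disjoint stationary subsets of $\omega_1$. Then there is a set-generic extension of $W$ containing a real $x$ such that $W\subseteq L[x]$, $\omega_1^{L[x]}=\omega_1^W$, and
\[
x=\{n\in\omega\mid S_{n+1}\text{ is nonstationary in }L[x]\}.
\]
\end{thm}
\begin{proof}
First collapse $\sup Z$ to $\omega_1$ with countable conditions. This preserves stationary subsets of $\omega_1$, and the extension has the form $L[A]$ with $A\subseteq\omega_1$. Then apply Lemma \ref{reshape}. We arrive at a model $W_0$ with the same $\omega_1$, in which all $S_n$ are stationary and there is a real $r$ with $W\subseteq L[r]$. In particular, $\omega_1^{L[r]}=\omega_1$.

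Over $W_0$, we iterate $\omega$ times with full support. We obtain models $W_k$ and reals $x_k\in W_k$, starting with $x_0:=r$. Given $x_k$, let
\[
T_k:=\bigcup_{n\in x_k}S_{p(k,n)+1}.
\]
Step $k$ first adds a club $C_k\subseteq\omega_1\setminus T_k$, using closed bounded subsets of $\omega_1\setminus T_k$ ordered by end extension. It then uses Theorem \ref{ad}(2) to add a real $x_{k+1}$ with $C_k\in L[r,x_{k+1}]$.

Step $k$ is $S$-proper for every stationary $S$ disjoint from $T_k$. Indeed, if $X\cap\omega_1\in S$, then the union of an $X$-generic sequence of closed bounded sets becomes a condition when we add the point $X\cap\omega_1$. In particular, all steps are $S_0$-proper. By Theorem \ref{iteration}, $\omega_1$ is preserved in the final model $W_\omega$.

Let $x:=\{p(k,n)\mid n\in x_k\}$. Then $W\subseteq L[r]\subseteq L[x]\subseteq W_\omega$, so $\omega_1^{L[x]}=\omega_1^W$. Fix $k,n\in\omega$ and let $S:=S_{p(k,n)+1}$.

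If $n\in x_k$, then $C_k\in L[x]$ is disjoint from $S$. So $S$ is nonstationary in $L[x]$.

Suppose that $n\notin x_k$. For $j\neq k$, the set $T_j$ is disjoint from $S$ whatever $x_j$ is. So the first $k$ steps are $S$-proper, and $S$ is stationary in $W_k$. The real $x_k$ belongs to $W_k$, and $T_k$ is disjoint from $S$ as well. Hence $W_\omega$ is an extension of $W_k$ by a full support iteration of $S$-proper forcings. By Theorem \ref{iteration}, $S$ is stationary in $W_\omega$, and therefore in $L[x]$.
\end{proof}

\section{Self-defining reals above $M_1$}

The three preceding sections combine to give our main result:

\begin{thm}\label{main}
Let $\mu<\delta$ be a successor cardinal of $M_1$. Let $G$ be generic over $M_1$ for a forcing of size at most $\mu$ in $M_1$. Then there is a self-defining real $x$ such that $M_1[G]\subseteq L[x]$ and $\omega_1^{L[x]}=(\mu^+)^{M_1}$. Moreover, $x$ is definable in $L[x]$ without parameters.
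\end{thm}
\begin{proof}
Let $\nu:=(\mu^+)^{M_1}$ and $Q:=M_1|\nu$. Let $g\in V$ be $\Col(\omega,\mu)$-generic over $M_1[G]$, and let $W:=M_1[G][g]$. Then $W=L[Z]$, where $Z$ codes $M_1|\delta$, $G$ and $g$.

The model $W$ extends $M_1$ by a forcing of size $\mu$. Hence $\omega_1^W=\nu$, and stationary subsets of $\nu$ are preserved. By Lemma \ref{stationary}, the sets $S^Q_n$ are pairwise disjoint stationary subsets of $\omega_1$ in $W$.

Apply Theorem \ref{coding} to $W$ and these sets. The first indiscernible of $M_1$ is inaccessible in $W$, so the forcing used there can be taken to lie below it. This forcing therefore has only countably many dense sets in $W$, and we can choose the generic filter in $V$. We obtain a real $x$ with $W\subseteq L[x]$, $\omega_1^{L[x]}=\nu$ and
\[
x=\{n\in\omega\mid S^Q_{n+1}\text{ is nonstationary in }L[x]\}.
\]
By Lemma \ref{iterable}, $Q$ is a weasel in $L[x]$. By Corollary \ref{definable}, applied in $L[x]$, the right-hand side is definable in $L[x]$ without parameters.
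\end{proof}

In particular, the question of Schlutzenberg and Watson has a positive answer:

\begin{corollary}\label{answer}
For every $\lambda<\delta$, there is a real $x$ such that $M_1\subseteq L[x]$ and $\lambda<\omega_1^{L[x]}$ and $\R\cap\HOD^{L[x]}\not\subseteq M_1$. This applies in particular to $\lambda=\omega_1^{M_1}$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{main} to the trivial forcing and a successor cardinal $\mu\geq\lambda$ of $M_1$ below $\delta$. Then $x\in\HOD^{L[x]}$. Since $\omega_1^{M_1}$ is countable in $L[x]$, we have $x\notin M_1$.
\end{proof}

\subsection{The bound $\delta$ is optimal}

The obstacle at $\delta$ comes from determinacy. The following results are due to Woodin and to Kechris and Solovay, respectively. In both, $\Delta^1_2$ is meant without parameters.

\begin{thm}\label{determinacy}
\begin{enumerate}
\item If $\kappa$ is a Woodin cardinal and $h$ is $\Col(\omega,\kappa)$-generic over $V$, then $\Delta^1_2$-determinacy holds in $V[h]$.
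\item If $x$ is a real and $\Delta^1_2$-determinacy holds in $L[x]$, then in $L[x]$ every ordinal definable set of reals is determined.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite[Section 6]{Ne} for (1) and \cite{KS} for (2).
\end{proof}

\begin{thm}\label{optimal}
Let $\lambda$ be an infinite ordinal, and let $g$ be $\Col(\omega,\lambda)$-generic over $M_1$. Then there is a self-defining real $x$ with $M_1[g]\subseteq L[x]$ iff $\lambda<\delta$.
\end{thm}
\begin{proof}
If $\lambda<\delta$, then Theorem \ref{main} provides $x$.

Suppose that $\lambda\geq\delta$ and $M_1[g]\subseteq L[x]$. Then $L[x]$ contains a filter $h$ that is $\Col(\omega,\delta)$-generic over $M_1$. Let $\varphi$ and $\psi$ be $\Sigma^1_2$-formulas without parameters that define complementary sets of reals in $L[x]$. By Shoenfield absoluteness, they do so in $M_1[h]$. By Theorem \ref{determinacy}(1), applied in $M_1$, one of the players has a winning strategy $\sigma\in M_1[h]$ in the game with payoff $\varphi$.

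If this is the first player, then no play according to $\sigma$ satisfies $\psi$. If it is the second, then no such play satisfies $\varphi$. Both statements are $\Pi^1_2$ in $\sigma$, so $\sigma$ is still winning in $L[x]$.

Hence $\Delta^1_2$-determinacy holds in $L[x]$. By Theorem \ref{determinacy}(2), all ordinal definable sets of reals are determined there. An ordinal definable well-ordering of the reals yields an ordinal definable undetermined set, so $x$ is not self-defining.
\end{proof}

If $M_1\subseteq L[x]$ and $(\delta^+)^{M_1}$ is countable in $L[x]$, then $L[x]$ contains a $\Col(\omega,\delta)$-generic filter over $M_1$. So for self-defining $x$ with $M_1\subseteq L[x]$, we always have $\omega_1^{L[x]}\leq(\delta^+)^{M_1}$. By Theorem \ref{main}, the values that occur are unbounded in $\delta$.\\

\textbf{Questions}: Is there a self-defining real $x$ with $M_1\subseteq L[x]$ and $\omega_1^{L[x]}=\delta$? Is there one with $\omega_1^{L[x]}=(\delta^+)^{M_1}$?

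\end{document}
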